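# Three bends suffice for planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph is the edge-intersection graph of grid paths with at most three bends each. This is best possible, so the maximum bend-number of planar graphs is exactly 3. The best previous upper bound was 4.

## 1. Introduction

An *EPG representation* of a graph assigns a path in the square grid to each vertex, so that two vertices are adjacent exactly when their paths share a grid edge [5]. The *bend-number* b(G) is the least k such that G has such a representation with at most k bends per path.

The following was known for planar graphs.

- Biedl and Stern [2] proved b(G) ≤ 5.
- Heldt, Knauer and Ueckerdt [6] proved b(G) ≤ 4, and b(G) ≤ 3 when the treewidth is at most 3. They constructed a planar graph with b(G) = 3 and left open whether the maximum is 3 or 4.
- Biedl and Pennarun [1] proved b(G) ≤ 3 for plane graphs without separating triangles. They suspected that the same holds for all planar graphs and left this open.

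We settle the question.

**Theorem 1.** *Every planar graph has an EPG representation by simple paths with at most three bends. Hence the maximum bend-number of planar graphs is 3.*

The plan comes from the proof by Guégan, Knauer, Rollin and Ueckerdt [4] that planar graphs have interval number at most 3. They insert the 4-connected pieces of a triangulation one at a time. Throughout, every vertex keeps a private portion and every face keeps a displayed edge.

We use a two-dimensional form of this invariant, in which the three private segments of a face must not all be parallel. As in [6], the pieces are drawn from rectangular duals. The main new ingredients are a rectangular dual with two extra properties (Lemma 3) and two local operations that restore the invariant without adding a bend. The only substantial external result used for the upper bound is a theorem of Kant and He [7], stated in Section 4.

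## 2. The induction

### Conventions

We work in the real plane. Each vertex v receives a simple axis-parallel polygonal path P(v) with at most four segments. Two paths or segments *overlap* if they share a segment of positive length. We require that paths overlap exactly when their vertices are adjacent. Replacing coordinates by their ranks then gives a representation in the grid.

We may exchange the axes and apply increasing or decreasing bijections to either axis. All coordinates below are meant up to such changes. A line is *fresh* if it contains no segment drawn in an earlier step. All but finitely many lines are fresh, so we always place freely chosen segments on fresh lines.

- A segment is *private* to v if it lies in P(v) and overlaps no other path.
- A segment *displays* the edge uv if it lies in P(u) ∩ P(v) and overlaps no other path.
- Two parallel segments are *aligned* if they have the same projection onto the axis parallel to them.
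- A private segment of u *leads to* v at one of its ends if it is continued there, on the same line, by a short segment displaying uv. Whenever we reserve such a segment, we also reserve this continuation.

Crossings do not affect any of these notions.

### Regions and their equipment

Every planar graph is an induced subgraph of a plane triangulation, so let G be a plane triangulation. We draw larger and larger induced subgraphs of G, starting with the outer triangle. A *region* is an inner face of the subgraph drawn so far. It will always be bounded by a cycle of length 3, 4 or 5.

To form the *skeleton* of a region, take its boundary cycle and everything of G inside it. Then delete all vertices lying inside a triangle of this graph other than the boundary. All inner faces of the skeleton are triangles, and all its triangles other than the boundary are faces.

Each region has some reserved segments, called its *equipment*.

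**Triangles.** A triangle is equipped with a *certificate*. This consists of one private segment for each of its three vertices, such that the three are not all parallel and the two parallel ones are aligned. In addition, one of the following holds.

- **Type I.** The certificate contains a segment that displays an edge of the triangle and is perpendicular to the private segment of the opposite vertex.
- **Type II.** One of the two parallel private segments leads to the vertex whose private segment is perpendicular to them.

**Other regions.** These are equipped with some of the following, in a common coordinate system.

- A *corner* consists of private segments {0}×[0,3] of y, [0,3]×{0} of s, and [1,3]×{h} of x, where h > 3.
- A *wall* consists of a private segment {g}×[1,3] of t, where g > 3, and a private segment [1,e]×{h} of x, where e ≥ 3, that leads to t at its right end.
- A *dock from s to v* has three parts:
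  - a private segment [d,d′]×{ζ} of z, with d > 3 and ζ ∉ [0,3], that leads to s at its left end and to v at its right end;
  - a further private horizontal segment of z, the *spare*;
  - private vertical segments of s and v, the *posts*, with a common projection M lying strictly between [0,3] and ζ.

A *frame* is a region ystx with a corner and a wall. A *bay* is a region yszx with a corner and a dock from s to x. A *pentagon* is a region ysztx as constructed in Section 3.2. It has a corner, a wall, a dock from s to t, and some further properties recorded there.

**Invariant.** Every region is a triangle with a certificate, a frame, a bay or a pentagon. The equipment of different regions does not overlap.

**Proposition 2.** *Suppose the invariant holds and a region R contains an undrawn vertex. Then one can draw a nonempty set of vertices inside R so that the invariant holds again.*

All new paths and all new equipment will lie in the equipment of R or on fresh lines. Other regions are therefore unaffected.

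Overlaps among new certificates need no attention. A type I certificate stays valid when its segments are shrunk to arbitrary subsegments, provided the aligned pair stays aligned. A type II certificate can be shrunk similarly, with the aligned pair shrinking towards the leading end. Each step creates at most one certificate of type II. So the new certificates can always be made pairwise non-overlapping.

**Proof of Theorem 1 from Proposition 2.** Draw the outer triangle xyz by the paths through the following points:

- P(x): (0,0), (4,0);
- P(y): (1,0), (0,0), (0,1);
- P(z): (0,0), (2,0), (2,1), (4,1).

Then x and z have private horizontal segments over [3,4], y has a private vertical segment, and xz is displayed horizontally. This is a type I certificate. Apply Proposition 2 until all vertices are drawn. The lower bound is the example in [6]. ∎

We prove Proposition 2 for triangles in Section 3 and for the other regions in Section 5.

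## 3. Triangular regions

### 3.1 The skeleton is K₄

We draw the inner vertex v of the skeleton.

**Type I certificate.** Call the triangle pqq′, where qq′ is displayed vertically and the private segment of p is horizontal. At least one of q, q′ has a vertical segment in the certificate. After shrinking, we may assume that the displayed edge has abscissa 0 and that the horizontal private segments lie over [1,4].

The path P(v) begins with a short piece of the segment displaying qq′. It runs horizontally to abscissa 3, then vertically to the segment of p, and follows that segment to abscissa 4. Both v and p are now private over [1,3].

The triangle vqq′ has a type I certificate, using the horizontal segment of v and the edge qq′. Now consider vpq.

- If the segment of q is vertical, the horizontally displayed edge vp gives type I.
- If it is horizontal, the segments of p and q over [1,3] and the private vertical segment of v give type II.

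The same applies to vpq′, and type II occurs at most once.

**Type II certificate.** Let x and z have horizontal segments over [0,4], with that of z leading to y at its left end. Shrink the vertical segment of y so that its projection J avoids the height of the segment of x.

The path P(v) begins on the line of z slightly to the left of abscissa 0 and runs to abscissa 1. It goes vertically to the segment of x and follows it to abscissa 2. It then runs vertically until it has passed through all heights in J.

Now v and y have aligned private vertical segments. The triangles vyz and vxy have type I certificates, using the horizontally displayed edges yz and vx. The triangle vxz has a type II certificate over [2,4].

### 3.2 The skeleton is not K₄

Let the triangle be xyz, where x and z have horizontal private segments and y has a vertical one. All adjacencies in this subsection refer to the skeleton. No inner vertex is adjacent to all of x, y, z, and any two of x, y, z have exactly one common inner neighbour.

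Let t be the common inner neighbour of x and z. Let xtr and ztr′ be the faces at xt and zt other than xtz. Then r and r′ are distinct inner vertices. After possibly exchanging the names x and z, we have:

**(P)** *The vertex r is adjacent to no inner neighbour of z other than t and r′.*

Indeed, suppose r is adjacent to another inner neighbour u of z. The cycle ztru separates r′ from x, and u is not adjacent to x. Hence r′ is adjacent to no inner neighbour of x other than t and r. This is (P) with x and z exchanged.

Let s be the common inner neighbour of y and z. After shrinking and normalizing, the private segments of y, x and z are respectively

{0}×[−2,3], [1,8]×{h}, [1,8]×{ζ}, where h > 3 and ζ ∉ [−2,3].

Draw s and t through the following points:

- P(s): (0,−1), (0,0), (5,0), (5,ζ), (4,ζ);
- P(t): (7,−1), (7,h), (6,h), (6,ζ), (λ,ζ).

Here λ = 4.5 if st is an edge, and λ = 5.5 otherwise.

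Choose an interval M ⊂ (−1,0) if ζ < 0, and M ⊂ (3, min(h,ζ)) if ζ > 3. Then {5}×M and {7}×M are private to s and t. They serve as posts.

The triangle syz has a type I certificate. Use s and z over [3,4], the segment {0}×[−2,−1] of y, and the edge sz displayed over [4,4.5]. The triangle txz has a type II certificate. Use x and z over [7,8] and the segment {7}×[0,1] of t.

There remain a corner and a wall with g = 7 and e = 6.

If st is an edge, then ystx is a frame. The triangle stz has a type I certificate, formed by the posts, the segment [1,3]×{ζ} of z, and the edge sz.

If st is not an edge, we call ysztx a **pentagon**. Its dock is [5,5.5]×{ζ}, with spare [1,3]×{ζ} and the posts above. We also reserve for it the whole vertical segments of s at abscissa 5 and of t at abscissa 6. It satisfies (P), and no vertex inside it is adjacent to both x and z.

## 4. A rectangular dual

Let D be a plane graph bounded by a chordless 4-cycle with vertices y, x, z, s in clockwise order. Assume that all inner faces are triangles and all triangles are faces.

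A *rectangular dual* of D is a dissection of a box into rectangles, one for each inner vertex, with no four meeting at a point. The left, top, right and bottom sides of the box stand for y, x, z and s. Contacts of positive length correspond exactly to the inner edges of D. We identify vertices with their rectangles.

**Theorem (Kant and He [7]; see also [3, Section 2]).** *Suppose every inner edge is oriented and labelled "p is left of q" or "p is above q", subject to two conditions.*

1. *Clockwise around each inner vertex, its left, upper, right and lower neighbours form four nonempty blocks.*
2. *The vertices y, x, z, s are respectively left of, above, right of and below all their inner neighbours.*

*Then some rectangular dual realizes these relations.*

Let s = s₀, s₁, …, s_k, x be the neighbours of z in order. They form an induced path. In any rectangular dual, s_k occupies the top right corner of the box. The top right corner of any other rectangle is exactly one of the following:

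- the upper end of a maximal vertical segment, in which case the rectangle has *type V*;
- the right end of a maximal horizontal segment, in which case it has *type H*.

In particular s₁, …, s_{k−1} have type H. We write N[z] for the set consisting of z and its neighbours.

**Lemma 3.** *Assume that*

(∗) *for 0 ≤ i and i+2 ≤ j ≤ k, the vertices s_i and s_j have no common neighbour outside N[z].*

*Then D has a rectangular dual with the following properties.*

**(a)** *For 1 ≤ i ≤ k, the only lower neighbour of s_i is s_{i−1}. For i ≥ 2, the rectangle s_i is strictly narrower than s_{i−1}.*

**(b)** *Let p and q be adjacent rectangles. If p is above q and*

left(p) < left(q) < right(p) < right(q),

*then they are not both of type V. If p is right of q and*

bottom(p) < bottom(q) < top(p) < top(q),

*then they are not both of type H.*

**Proof.** We follow the canonical-ordering method of [7], with a prescribed start and a particular rule for the undetermined labels.

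*The order.* Delete z, then s₀, and then the inner vertices one at a time. At each stage the remaining graph is bounded by xy and a path Q from y to x. After s₀, we delete only interior vertices of Q that have at least two deleted neighbours and are incident with no chord of Q. The second condition ensures that Q remains a path.

We may begin with s₁, …, s_k. When it is the turn of s_j, its neighbours z and s_{j−1} are already deleted. The path Q consists of neighbours of s₀, …, s_{j−1} outside N[z], followed by s_j, …, s_k, x. By (∗), a neighbour of s_j in the first part is adjacent to s_{j−1}. It then forms a face with s_{j−1}s_j, so it is the predecessor of s_j on Q. Hence s_j is incident with no chord.

We can continue as long as Q has an interior vertex. Choose an edge ab joining nonconsecutive vertices of Q, with the subpath Q[a,b] as short as possible. The edge xy is a candidate. By planarity, no interior vertex of Q[a,b] is incident with a chord. Every edge of Q lies on a face whose third vertex is deleted. If each interior vertex of Q[a,b] had only one deleted neighbour, the third vertices along Q[a,b] would all be the same vertex q. Then abq would be a triangle that is not a face, a contradiction.

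Order the vertices by y < x < (inner vertices in reverse order of deletion) < s < z. Then:

**(O)** *The earlier neighbours and the later neighbours of an inner vertex form two intervals around it, each of size at least 2.*

*The labels.* Let pq be an inner edge with p < q. Let m⁻ and m⁺ be the neighbours of q immediately before and after p in clockwise order. Declare that

- p is left of q if m⁺ < p or m⁻ > q;
- p is above q if m⁻ < p or m⁺ > q.

By (O) and the positions of the outer vertices in the order, m⁻ and m⁺ cannot both precede p or both follow q. So the two rules do not conflict. If neither applies, then m⁻ and m⁺ both lie between p and q, and we call pq *free*.

We check that the conditions of the theorem hold for every choice of "p is left of q" or "p is above q" on the free edges.

List the earlier neighbours of an inner vertex clockwise. The list has no interior local maximum, so it decreases and then increases. Entries before the minimum are left neighbours, and entries after it are upper neighbours. Moreover, the first entry is always a left neighbour and the last is always an upper neighbour.

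Likewise, the list of later neighbours increases and then decreases. Entries before the maximum are right neighbours, and entries after it are lower neighbours. The first is always a right neighbour and the last a lower neighbour. This proves condition 1.

By (O), the neighbours of y decrease from s to x. Similarly, those of x increase from y to z, those of s increase from y to z, and those of z increase from x to s. This gives condition 2, and shows that free edges join inner vertices.

For an inner vertex q ≠ s_k, let e(q) be the edge joining its last earlier neighbour to its first later neighbour. These three vertices meet at the top right corner of q. So q will have type H exactly when e(q) is labelled "left of".

If pq is free, then p is the least neighbour of q, and hence q ≠ s_k. Label the free edges pq in decreasing order of q, by the rule

p is above q if e(q) is labelled "left of", and p is left of q otherwise.

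This is well defined because the later end of e(q) follows q. Take a rectangular dual realizing the labels.

*Property (b).* In each configuration in (b), the third rectangle at either end of the contact lies between p and q in the order. So the edge is free. By the rule, its later end has type H in the first configuration and type V in the second.

*Property (a).* The later neighbours of s_i are z and s_{i−1}, which gives the first assertion. For 1 ≤ i < k, let w ≠ z form a face with s_i s_{i+1}. For the edge ws_i we have m⁺ = s_{i+1}, and w < s_{i+1} < s_i. The inequality m⁻ > s_i would force m⁻ = s_{i−1}, contrary to (∗). So either w is declared above s_i, or the edge is free. In the second case w is again above s_i, because s_i has type H. Hence s_{i+1} is narrower than s_i. ∎

## 5. Frames, bays and pentagons

Let R be a frame, a bay or a pentagon.

### 5.1 The vertices to be drawn

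Turn the skeleton of R into a graph bounded by yszx.

- For a bay, change nothing.
- For a pentagon, add the edge xz so that xtz is a face.
- For a frame, add an auxiliary vertex z adjacent to s, t and x.

In each case the outer cycle is chordless and all triangles are faces. Let s = u₀, …, u_n, x be the neighbours of z. If R has a wall, then u_n = t.

Put s₀ = u₀. Given s_i = u_a with a < n, let b ≤ n be largest such that u_a and u_b have a common neighbour outside N[z]. The face at u_a u_{a+1} not containing z shows that b > a. Put s_{i+1} = u_b. Among these common neighbours choose w_i so that the interior of the cycle z s_i w_i s_{i+1} is largest; these interiors are nested. Stop at s_k = u_n.

Call i a *gap* if b ≥ a+2. A vertex inside the cycle of i is adjacent to no s_j with j ∉ {i, i+1}. So no w_j lies inside that cycle, and the cycles have disjoint interiors.

For each gap i, delete the interior of its cycle and add the edge s_i s_{i+1}. Call the result D. By the choice of the w_i, all triangles of D are faces. By the choice of the s_i, condition (∗) holds.

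We shall draw all undrawn vertices of D except an auxiliary z. There is at least one such vertex: s_k in a bay, and otherwise the third vertex of the skeleton's face at xt. The new regions are:

- the quadrangles z s_i w_i s_{i+1}, for the gaps i;
- the inner faces of D that use no added edge.

### 5.2 The basic paths

Take the rectangular dual given by Lemma 3. Place it on [0,2]² so that its interior maximal segments lie on distinct fresh lines with coordinates in (1,2). A small perturbation makes the lines distinct without changing the contacts. We may also assume that the line at height 2 is fresh. Let ε > 0 be generic and much smaller than all positive differences of coordinates.

Let r be the topmost left neighbour of s_k. If R has a wall, then s_k = t is already drawn, and its rectangle is only a placeholder. In that case t is not adjacent to y, and by (a) its left side is a whole maximal segment. So its left neighbours are rectangles with no other right neighbour.

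The rectangles other than t fall into four classes.

- The *stairs* are s₁, …, s_m, where m = k in a bay and m = k−1 otherwise. All stairs are regarded as type H.
- The *top rectangles* are those adjacent to x, other than s_k. They have type V.
- The *wall rectangles*, present only if R has a wall, are the left neighbours of t other than r. They have type H.
- All other rectangles are *ordinary*.

The *mirror image* of a statement is obtained by exchanging the axes. This exchanges V with H, left with down, right with up, and top rectangles with wall rectangles.

**Ordinary rectangles.** For type V, start on the top side at distance ε from the top right corner. Follow the top, left, bottom and right sides, and continue upwards to height 3. Type H is the mirror image.

**Top rectangles.** Follow the left, bottom and right sides, and continue up to height h. End with a *foot* of length ε running to the right along P(x). If R has a wall, lengthen the foot of r until it just overlaps P(t).

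**Wall rectangles.** Follow the bottom, left and top sides, and continue right to abscissa g. End with a foot of length ε running up along P(t).

**Stairs.** There are stairs only if R has a dock [d,d′]×{ζ}. Write s_{m+1} for the vertex, x or t, to which the dock leads on the right. Choose d = ξ₀ < ξ₁ < … < ξ_m. Take all of these less than d′, except that ξ_m is slightly larger than d′ when s_m s_{m+1} is an edge of the skeleton.

The path of s_i starts ε above its bottom left corner and follows its left and top sides. It continues right to abscissa ξ_i and then vertically to height ζ. It ends with a foot running left along P(z). The foot stops midway between ξ_i and ξ_{i−1} if i−1 is a gap, and slightly to the left of ξ_{i−1} otherwise. The segment {ξ_i}×M is the *post* of s_i.

All these paths are simple and have four segments. The feet realize exactly the required edges to x, t and z and the required edges s_i s_{i+1}. Every other required edge is realized along its contact in the dual. There are no further overlaps, because distinct maximal segments lie on distinct fresh lines.

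### 5.3 Two local operations

In this subsection, a and b are rectangles that are neither stairs nor t.

**Splitting.** Call (a,b) a *split pair* if both have type V and the right side of a equals the left side of b. For every such pair, change P(a) as follows.

- If a is ordinary, then so is b. Start P(a) on the bottom side at distance ε from the bottom right corner. Follow the bottom, left and top sides, continue ε further along the top side of b, and then go up to height 3.
- If a is a top rectangle, then so is b. Move the right vertical segment of P(a) left by ε. Lengthen the foot of a so that it ends at abscissa right(b) + ε/2.

In both cases P(a) no longer covers the last ε of the bottom side of a. Apply the mirror image to pairs of type H in which the top side of a equals the bottom side of b. These are also called split pairs.

**Pushing.** Call b *left-pushable with partner a* if a and b have the same type and the left side of b is a proper part of the right side of a, with the same lower end. To *push b left*, move the left vertical segment of P(b) left by ε and lengthen the adjoining horizontal segments. The bottom segments of a and b then overlap. *Down-pushable* and *pushing down* are the mirror images. No rectangle is pushable in both directions, since the two require different junctions at its bottom left corner.

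Process the rectangles in increasing order of the coordinate sum of their bottom left corners. A partner of b is processed before b.

- Push a left-pushable rectangle left unless its partner has been pushed down.
- Push a down-pushable rectangle down unless its partner has been pushed left.

**The representation remains correct.** The paths are still simple and have four segments. Each operation destroys the overlap along one contact ab and creates a new overlap of a and b. Any third path on a newly covered piece belongs to a common neighbour of a and b. The relocated segments lie on separate fresh lines. When a push lengthens a second side, that side extends past the end of its maximal segment and meets no other path there.

No operation destroys an overlap created by another. A split of type V uses the top sides or feet of rectangles of type V, and these are never moved or removed. A push to the left uses the bottom sides of a and b. Neither of them is pushed down, and a is not the first member of a split pair of type V. The mirror images are the same.

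We record four facts. Facts (F2)–(F4) also hold in mirror image.

**(F1) Rays.** The path of each rectangle other than t has a private *ray*, starting at or within ε of its top right corner. For type V the ray is vertical and reaches height 3. For type H it is horizontal and reaches abscissa 3.

Give y and t type V and give s type H. Their rays are the parts of their corner or wall segments over [2,3]. Any two parallel rays contain aligned private segments over [2.5,3].

**(F2) Displayed edges.** An edge realized along a contact in Section 5.2 is still displayed in the middle of that contact, unless a split or push destroyed the contact. A contact can be destroyed only between two non-stair rectangles of the same type. If it is horizontal, it must be the whole bottom side of the upper one. Also, part of each foot displays the edge from its owner to x, t or z, as appropriate.

**(F3) Pushes.** Suppose b is pushed left with partner a. Then the moved segment is private to b, and the middle of the old contact is private to a. If b has type V, then it is ordinary, and the extension of its top side is a private horizontal segment.

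**(F4)** *A rectangle c ≠ t of type V with at least two lower neighbours has a private segment on its bottom side.*

To prove (F4), let a and b be the last two lower neighbours of c from left to right. Then a is ordinary and has type V. If (a,b) is not a split pair, P(a) misses the last ε of its top side, and this piece is private to c.

If (a,b) is a split pair, then b has type V. This excludes right(b) = right(c), so

left(c) < left(b) < right(c) < right(b).

That contradicts Lemma 3(b). The mirror image follows from the second half of Lemma 3(b).

### 5.4 Equipping the new quadrangles

If R has a dock, divide M and the spare into disjoint pieces, one for each gap and one for the new triangles. Choose disjoint intervals I₀, …, I_{k−1} in (2, 2.5), with I_{i+1} to the left of I_i.

**A gap i for which s_{i+1} is a stair.** We obtain a bay in which (w_i, s_i, z, s_{i+1}) play the roles of (y, s, z, x).

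Let (α,β) be the bottom left corner of s_{i+1}. Its left neighbour at this point is w_i. The corner of the new bay consists of three private segments:

- {α}×[β, β+ε], belonging to w_i;
- the segment of s_i at height β, from α to the right end of I_i;
- the part of the ray of s_{i+1} over I_i.

The new dock is the part of the old dock between P(s_i) and P(s_{i+1}). Its spare and posts come from the pieces assigned to this gap. The order of the intervals I_i ensures that consecutive bays use disjoint parts of their common stair.

**The gap k−1 in a pentagon.** We use the coordinates of Section 3.2. Put w = w_{k−1}, σ = s_{k−1} and ξ = ξ_{k−1}, and choose ξ′ with ξ < ξ′ < 5.5.

By (P) we have w ≠ r, so w is a wall rectangle. Its ray reaches abscissa 7, at a height η that is below 2 and above the horizontal ray of σ. The segment [ξ,5.5]×{ζ} is private to z. It leads to σ on the left and to t on the right.

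The quadrangle is a frame, with roles and coordinates as follows.

| Case | Roles of (y,s,t,x) | Abscissae playing 0, 1, 3, g | Heights playing 0, 1, 3, h |
|---|---|---|---|
| ζ > 3 | (σ, w, t, z) | ξ, ξ′, 5.5, 7 | η, 2, 2.5, ζ |
| ζ < −2 | (t, w, σ, z) | 6, 5.5, ξ′, ξ | η, −1, −2, ζ |

In the first row, the origin is the point where the ray of w crosses the vertical segment of σ. In the second row, it is the point where that ray crosses the vertical segment of t at abscissa 6, and both axes are reversed.

A frame has no gaps, so all new quadrangles are now equipped.

### 5.5 Equipping the new triangles

We give every new triangle a type I certificate. The segments used below avoid those reserved in Section 5.4. The following criterion covers most cases.

**(C)** *Suppose that all three vertices of a triangle have rays, and that the edge opposite a vertex v is displayed perpendicular to the ray of v. Then the triangle has a type I certificate in either of these cases:*

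- *the three rays are not all parallel;*
- *one of the other two vertices has a private segment perpendicular to the ray of v.*

Indeed, use the three rays over [2.5,3]. If they are all parallel, replace one of them by the additional segment.

We first treat the faces that contain z, x or t, two consecutive s_i, or both y and s.

**1. Faces z s_i s_{i+1}, with 0 ≤ i ≤ m.** Use the posts of s_i and s_{i+1} and the spare of z. At least one of s_i, s_{i+1} is a stair. Its foot displays its edge to z horizontally, perpendicular to the post of the other.

**2. Faces w_i s_i s_{i+1}.** If s_{i+1} is a stair, then w_i s_{i+1} is displayed vertically. The lowest ε of this contact is private to w_i. Apply (C) with v = s_i.

If s_{i+1} = t, then w_i s_i is displayed horizontally. Apply (C) with v = t.

**3. Faces xab, with a left of b and b ≠ z.** Here a is y or a top rectangle, so it has type V.

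If b is the stair s_k, then R is a bay. Use x and b over [2.5,3], the ray of a, and the vertically displayed edge ab.

Otherwise b also has type V, and at least one of a, b is a top rectangle. Use their rays, a private segment of x near abscissa 1, and the edge displayed on the foot of that top rectangle.

**4. The face ysb, with b ≠ s₁.** The edge sb is displayed horizontally. Apply (C) with v = y.

**5. Faces tab, where a and b are left neighbours of t and a is below b.** Here a is a wall rectangle. If b is one too, its foot displays tb vertically, and (C) applies with v = a. If b = r, then a and b have different types. So ab is displayed horizontally, and (C) applies with v = t.

Every remaining face corresponds to a T-junction of the dual, of shape ⊤, ⊣, ⊥ or ⊢.

**6. Shapes ⊤ and ⊣.** For ⊤, let a be left of b, with both below c. Then a has type V, and bc is displayed horizontally by (F2). If c has type V, it has a private horizontal segment by (F4). So (C) applies with v = a. The shape ⊣ is the mirror image.

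**7. Shape ⊥.** Let a be left of b, with both above c; possibly c = s. Neither a nor b is a stair, since faces of case 2 are excluded. By (F2), bc is displayed horizontally.

*7.1. The rectangle a has been pushed down.* Its partner is c, so a and c have the same type. Also, b has not been pushed left.

- If a and c have type V, then c has a private horizontal segment by (F3). Apply (C) with v = a.
- If they have type H, then ab is displayed vertically, and a has a private vertical segment by (F3). Apply (C) with v = c.

From now on a has not been pushed down, so ac is displayed horizontally as well.

*7.2. At least one of a, b has type V.* Apply (C) with v = a if a has type V, and with v = b otherwise. We need an additional private segment only when a, b and c all have type V.

In that case the right side of a is a whole maximal segment, so it contains the left side of b.

- If the two sides are equal, then (a,b) is a split pair. The last ε of the contact ac is private to c.
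- Otherwise b has been pushed left, and it has a private horizontal segment by (F3).

*7.3. Both a and b have type H.* We claim that b has a private vertical segment on its left side, which may have been moved.

If b has at least two left neighbours, this is the mirror image of (F4). Otherwise its left side lies in the right side of a. It is a proper part, because a has type H. So b has been pushed left, and (F3) proves the claim.

This private segment lies above the top side of c. If the ray of c is vertical, part of that ray is therefore aligned with it. If the ray of c is horizontal, part of it is aligned with part of the ray of a. In either case the two rays, the private segment of b and the horizontally displayed edge ac give a type I certificate.

**8. Shape ⊢.** Let a be below b, with both right of c; possibly c = y. Again b is not a stair. If a is not a stair either, use the mirror image of case 7.

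If a is a stair, then ca and cb are displayed vertically by (F2). If the three rays are not all parallel, apply (C) with v = a. Otherwise they are all horizontal. Then apply (C) with v = b, using the post of a as the additional segment.

All new regions are now equipped. This proves Proposition 2, and with it Theorem 1. ∎
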